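\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[cmtip,all]{xy}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cpo}{\mathbb{P}^1}

\begin{document}

\title{Peak reduction for surfaces with irreducible boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dubouloz and Lamy showed that an isomorphism between smooth quasi-projective
surfaces, each given with a dlt compactification whose boundary is irreducible,
splits into elementary links that modify only the boundary. We give a simpler
proof. The log minimal model program joins the two compactifications by a path
of extractions and contractions. Contractions of disjoint curves commute, and
this is enough to lower the path until no surface on it has more than two
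boundary components. No study of base points and no computation of
self-intersections is needed.
\end{abstract}

\maketitle

\section*{Introduction}

Consider a smooth complex quasi-projective surface $V$ that can be compactified
by adding one irreducible curve. An automorphism of $V$ then becomes a
birational map of a projective surface, and one would like to cut this map into
simple pieces, none of which alters $V$. Dubouloz and Lamy \cite{DL1,DL2} proved
that this can be done within log Mori theory. The purpose of this note is to
give a simpler proof of their theorem. The textbook facts that we use are stated
in paragraph \ref{par:setting}.

The model for such results is the Sarkisov program, which factorizes birational
maps between Mori fiber spaces. Corti \cite{Cor} established it for threefolds,
and Bruno and Matsuki \cite{BM} extended it to pairs, in particular to
divisorially log terminal (dlt) surface pairs. Their links, however, may
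contract curves that meet $V$. As observed in \cite{DL1}, this happens already
for the complement of the diagonal in $\cpo\times\cpo$. The remedy of Dubouloz
and Lamy is to give up the Mori fibrations, and to ask instead that the
intermediate surfaces have an irreducible boundary.

Following \cite{DL1}, call a dlt compactification \emph{admissible} if all its
boundary components are isomorphic to $\cpo$ and, when there is only one
component, the surface has at most two singular points.

\begin{thm}[Dubouloz--Lamy]\label{th:main}
Let $S$ and $S'$ be dlt compactifications, with irreducible boundaries, of
smooth quasi-projective surfaces $V$ and $V'$. Let $f:V\to V'$ be an isomorphism
that does not extend to an isomorphism $S\to S'$. Then $f:S\dashrightarrow S'$
is the composition of $n\ge 1$ links
$$\xymatrix@R1.2pc{
 & Z_i \ar[dl] \ar[dr] \\
 S_{i-1} && S_i
}$$
with $S_0=S$ and $S_n=S'$, such that:
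\begin{enumerate}
\item each $S_i$ is an admissible compactification of $V$ with irreducible
boundary;
\item each $Z_i$ is an admissible compactification of $V$ with two boundary
components, each containing at most one singular point of $Z_i$;
\item these two components span two $(K+B)$-negative extremal rays of $Z_i$, and
the two arrows are the corresponding divisorial contractions.
\end{enumerate}
\end{thm}

In \cite[Theorem 1]{DL1} the surfaces $S$ and $S'$ are assumed to be admissible.
This assumption is removed in \cite[Theorem 1]{DL2}, and the statement above
contains both versions.

Both papers build the links one at a time. They analyze the base points of $f$,
determine the boundary of a partial resolution, check numerically that suitable
curves on it can be contracted, and repeat with the remaining map. According to
\cite{DL2}, the theorem is also a special case of Polyakova's general results on
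categories of log terminal pairs \cite{Pol}; we know that work only through this
account.

Here we never look for the curves to be contracted. We start from any path of
$K+B$ extractions and contractions between $S$ and $S'$, and examine its peaks.
At a peak two boundary curves are contracted, one on each side. If they are
equal or disjoint, the peak can be removed or lowered. Otherwise the adjunction
formula shows that they make up the whole boundary, so that the peak is already
a link.

Peak reduction is a classical device of combinatorial group theory, going back
to Whitehead \cite{Wh}. For smooth surfaces, Lonjou and Urech
\cite[Lemma 3.1]{LU} use the same kind of moves, raising valleys instead of
lowering peaks, to show that their blow-up complex is simply connected. Our two
lemmas are standard as well, and we prove them for completeness. Their content
belongs to the theory of peeling (see \cite{Miy}), and in the present setting it
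appears in \cite[\S 2.1 and Remark 4]{DL1}. What we add is the observation that
peak reduction turns these two facts directly into the theorem.

\section{The reduction algorithm}

\subsection{Compactifications and contractions}\label{par:setting}

A \emph{dlt compactification} of $V$ is a normal projective surface $W$ with a
fixed open embedding $V\subset W$, such that $W\setminus V$ is a nonempty
reduced divisor $B_W$ and the pair $(W,B_W)$ is dlt. We write $b(W)$ for the
number of irreducible components of $B_W$. A curve and its strict transforms are
denoted by the same letter.

Morphisms of compactifications are required to be the identity on $V$, and we
write $W=W'$ when the identity of $V$ extends to an isomorphism. If $g:W\to W'$
is a morphism, then $V$ is both dense and closed in $g^{-1}(V)$, so
$B_W=g^{-1}(B_{W'})$. Since $g$ has connected fibers, $B_W$ is connected if and
only if $B_{W'}$ is.

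Besides resolution of singularities we use three general facts on surfaces.

\subsubsection*{Singularities}
(\cite[Propositions 2.42 and 5.51]{KM}, \cite[Theorem 2.1.2]{Pro}.) At a point
where two components of $B_W$ meet, the pair $(W,B_W)$ is analytically
isomorphic to $(\C^2,\{xy=0\})$. At any other point of $B_W$ it is analytically
the quotient of $(\C^2,\{y=0\})$ by the $m$-th roots of unity acting by
$(x,y)\mapsto(\zeta x,\zeta^q y)$, where $m\ge1$ and $\gcd(m,q)=1$. In
particular $W$ is $\Q$-factorial and the components of $B_W$ are smooth. If
$B_W$ is irreducible, the pair is purely log terminal: all exceptional divisors
over $W$ have discrepancy $>-1$.

\subsubsection*{Negativity}
(Hodge index theorem, see \cite[Lemma 3.40]{KM}.) If $A$ is a nonzero
$\Q$-divisor on $W$ whose components are all contracted by a birational morphism
to a projective surface, then $A^2<0$.

\subsubsection*{Contraction theorem}
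(\cite[Lemma 1.22, Theorem 3.35, Corollary 3.44]{KM}.) Call an irreducible curve
$C\subset W$ \emph{extremal} if
$$C^2<0 \qquad\text{and}\qquad (K_W+B_W)\cdot C<0.$$
Such a curve spans an extremal ray. The contraction $W\to W/C$ of this ray maps
$C$ to a point of a normal projective surface and is an isomorphism elsewhere.
Every morphism that contracts $C$ factors through it. The surface $W/C$, with
the push-forward of $B_W$, is again a dlt pair.

\medskip

Suppose that $B_W$ is connected and reducible, and that $C$ is an extremal
component of $B_W$. The image of $C$ lies on another component, so $W/C$ is a
dlt compactification of $V$, with connected boundary and $b(W/C)=b(W)-1$. In
this situation we call $W\to W/C$ an \emph{elementary contraction}.

\subsection{Proof of the theorem}\label{par:proof}

We identify $V'$ with $V$ by means of $f$, so that $S$ and $S'$ are two
different compactifications of $V$. A \emph{path} is a sequence of dlt
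compactifications
$$S=W_0,\ W_1,\ \dots,\ W_N=S'$$
in which any two consecutive terms are related by an elementary contraction, in
one direction or the other. All these maps are the identity on $V$, so their
composition along any path is $f$.

Resolve the singularities of the graph of $f:S\dashrightarrow S'$ and of its
boundary, leaving $V$ untouched. We get a smooth compactification $X$ with
simple normal crossing boundary, and morphisms $S\leftarrow X\to S'$. By Lemma
\ref{lem:mmp} below, both are compositions of elementary contractions. This
gives a first path.

We say that $W_j$ is a \emph{peak} if $W_{j-1}=W_j/C$ and $W_{j+1}=W_j/C'$ for
some components $C,C'$ of $B_{W_j}$. In two cases we modify the path at a peak.
\begin{itemize}
\item[(a)] If $C=C'$, then $W_{j-1}=W_{j+1}$, and we delete $W_j$ and $W_{j+1}$.
\item[(b)] If $C\cap C'=\emptyset$, then $b(W_j)\ge3$ because the boundary is
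connected. The contraction of either curve is an isomorphism near the other,
which therefore remains extremal. So we have two further elementary
contractions. They have the same target $U$, since a morphism from $W_j$ that
contracts $C$ and $C'$ factors through each of the two targets. We replace $W_j$
by $U$.
\end{itemize}
$$\xymatrix@R1.1pc{
 & W_j \ar[dl]_{C} \ar[dr]^{C'} \\
 W_{j-1} \ar[dr]_{C'} && W_{j+1} \ar[dl]^{C} \\
 & U
}$$
Both moves decrease the positive integer $\sum_j b(W_j)$. After finitely many
moves, the curves $C$ and $C'$ are therefore distinct and meet each other, at
every peak. By Lemma \ref{lem:tip}, neither of them meets a third component. As
the boundary is connected, it is equal to $C+C'$.

Thus $b=2$ at every peak. Now $b$ equals $1$ at both ends of the path and
changes by $\pm1$ at each step, so its values are $1,2,1,\dots,2,1$. Hence
$N=2n$, and $n\geq 1$ because $S\ne S'$. The surfaces $S_i=W_{2i}$ and
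$Z_i=W_{2i-1}$ form a sequence of links satisfying (3), and (2) is given by
Lemma \ref{lem:tip}.

Finally, each $S_i$ is of the form $Z/C$ for an adjacent peak $Z$ with boundary
$C+C'$. Its boundary is smooth and birational to $C'\simeq\cpo$. A singular
point of $S_i$ is the image either of $C$ or of a singular point of $Z$ on $C'$,
so there are at most two. This proves (1). \qed

\begin{lem}\label{lem:mmp}
Let $g:W\to S$ be a morphism of dlt compactifications, with $B_S$ irreducible.
Then $g$ is a (possibly empty) composition of elementary contractions.
\end{lem}

\begin{proof}
The boundary $B_W$ is connected, and the curves $C_k$ contracted by $g$ are its
components other than the strict transform of $B_S$. If there are none, $g$ is
an isomorphism by Zariski's main theorem. Otherwise write
$$K_W+B_W=g^*(K_S+B_S)+A,\qquad A=\sum a_kC_k .$$
The discrepancy of $C_k$ is $a_k-1$, so $a_k>0$ for all $k$. Since
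$(K_W+B_W)\cdot A=A^2<0$, we have $(K_W+B_W)\cdot C_k<0$ for some $k$. Also
$C_k^2<0$, so $C_k$ is extremal. Then $g$ factors through $W/C_k$, and we
conclude by induction on $b(W)$.
\end{proof}

\begin{lem}\label{lem:tip}
If $W\to W/C$ is an elementary contraction, then $C$ is isomorphic to $\cpo$,
meets exactly one other component of $B_W$, in a single point, and contains at
most one singular point of $W$.
\end{lem}

\begin{proof}
Let $\gamma$ be the genus of $C$, let $\nu$ be the number of points where $C$
meets other components, and let $m_1,\dots,m_s\ge2$ be the orders of the
singular points of $W$ on $C$. The adjunction formula reads
\begin{equation}\label{eq:adj}
(K_W+B_W)\cdot C=2\gamma-2+\nu+\sum_{k=1}^s\Bigl(1-\frac1{m_k}\Bigr).
\end{equation}
To see this, take $r>0$ sufficiently divisible. Away from these $\nu+s$ points,
the residue identifies $\mathcal{O}_W(r(K_W+B_W))|_C$ with
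$\omega_C^{\otimes r}$. At a crossing, the local generator
$(dx\wedge dy/xy)^{r}$ has residue $(dx/x)^r$ along $C=\{y=0\}$, with a pole of
order $r$. At a singular point of order $m$, the local generator
$(dx\wedge dy/y)^r$ has residue $(dx)^r$, with a pole of order $r(1-1/m)$ in the
coordinate $x^m$ of $C$. Taking degrees gives \eqref{eq:adj}.

As $C$ is extremal, \eqref{eq:adj} yields $2\gamma+\nu+s/2<2$. As $B_W$ is
connected and reducible, $\nu\ge1$. Hence $\gamma=0$, $\nu=1$ and $s\le1$.
\end{proof}

\section{Comments and complements}

The proof of Theorem \ref{th:main} is complete. In this section we compare it
with the original one, and check that it produces the same links.

\subsection{Relation with the proof of Dubouloz and Lamy}

The general tools are the same in both proofs: resolution, the local structure
of dlt pairs, negativity, the contraction theorem and adjunction. The following
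steps of \cite{DL1,DL2} are replaced by the moves (a) and (b).
\begin{itemize}
\item The preliminary study of the base points of $f$ and of the $(-1)$-curves
on its minimal resolution (\cite[\S1.1]{DL1}, \cite[Proposition 3]{DL2}). We may
use any resolution. The rationality of $B_S$ and the bound on the number of
singular points come out at the end.
\item The construction of the partial resolution from which the first link is
obtained, and the description of its boundary.
\item The estimate for the self-intersection of a curve through a singular point
(\cite[Lemma 3(2)]{DL1}, \cite[Lemma 4(3)]{DL2}). Each curve that we contract is
either supplied by Lemma \ref{lem:mmp}, or has the same neighborhood as a curve
already known to be extremal.
\item The comparison between the minimal resolution of $f$ and that of the map
left after one link, on which their induction rests.
\end{itemize}

\subsection{The output of the algorithm}

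Although we made choices along the way, the result depends only on $X$.

\begin{prop}\label{prop:chain}
The dual graph of $B_X$ is a tree. If $E_i\subset X$ is the strict transform of
$B_{S_i}$, then $E_0,\dots,E_n$ is the chain joining $B_S$ to $B_{S'}$ in this
tree. The surface $S_i$ (resp.\ $Z_i$) is obtained from $X$ by contracting all
boundary components except $E_i$ (resp.\ $E_{i-1}$ and $E_i$).
\end{prop}

\begin{proof}
By Lemma \ref{lem:tip}, an elementary contraction removes a leaf from the dual
graph of the boundary and changes nothing else in that graph. So $B_X$ is a tree
by Lemma \ref{lem:mmp}.

The first path has two properties that both moves preserve. Each of its terms is
obtained from $X$ by elementary contractions. And when it is read from $S$ to
$S'$, no curve is extracted twice and $B_S$ is never extracted. The second
property shows that $E_0,\dots,E_n$ are distinct. The first gives the last
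assertion, and shows that $E_{i-1}$ and $E_i$, which meet on $Z_i$, already meet
on $X$.
\end{proof}

When $X$ is the minimal resolution used in \cite[\S1.2]{DL1}, this is the
description of the links given there. We thus recover the factorization of
Dubouloz and Lamy itself, with the same number of links.

\section{An example}

We run the algorithm on the automorphism of the affine quadric discussed in the
introduction of \cite{DL1}. Here $S$ and $S'$ are copies of $\cpo\times\cpo$,
with the diagonal as boundary. The resolution $X$ has five boundary components,
among them $C_0=B_S$ and $C_4=B_{S'}$. The dual graph, with self-intersections,
is
$$\xymatrix@R0.5pc{
 C_0\,(-1) \ar@{-}[dr] \\
 & C_3\,(-2) \ar@{-}[r] & C_2\,(-2) \ar@{-}[r] & C_1\,(-2) \\
 C_4\,(-1) \ar@{-}[ur]
}$$
We denote a compactification by the list of indices of its boundary components.
Contracting $C_4,C_1,C_2,C_3$ in this order leads from $X$ to $S$, and
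contracting $C_0,C_1,C_2,C_3$ leads to $S'$. This gives the first path below. In
each line the peaks about to be modified are underlined, and the move is
indicated on the right.
$$\begin{array}{cc}
0,\ 03,\ 023,\ 0123,\ \underline{01234},\ 1234,\ 234,\ 34,\ 4
  & \quad\text{(b)}\\[3pt]
0,\ 03,\ 023,\ \underline{0123},\ 123,\ \underline{1234},\ 234,\ 34,\ 4
  & \quad\text{(b)}\\[3pt]
0,\ 03,\ 023,\ 23,\ \underline{123},\ 23,\ 234,\ 34,\ 4
  & \quad\text{(a)}\\[3pt]
0,\ 03,\ \underline{023},\ 23,\ \underline{234},\ 34,\ 4
  & \quad\text{(b)}\\[3pt]
0,\ 03,\ 3,\ \underline{23},\ 3,\ 34,\ 4
  & \quad\text{(a)}\\[3pt]
0,\ 03,\ 3,\ 34,\ 4
\end{array}$$
Two links remain. The middle surface $S_1$ has boundary $C_3$ and a single
singular point, the image of $C_1\cup C_2$, in agreement with
\cite[\S3.2]{DL1}.

\begin{thebibliography}{DL2}

\bibitem[BM]{BM}
A.~Bruno and K.~Matsuki, \emph{Log Sarkisov program}, Internat. J. Math.
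\textbf{8} (1997), 451--494.

\bibitem[Cor]{Cor}
A.~Corti, \emph{Factoring birational maps of threefolds after Sarkisov},
J. Algebraic Geom. \textbf{4} (1995), 223--254.

\bibitem[DL1]{DL1}
A.~Dubouloz and S.~Lamy, \emph{Variations on log Sarkisov program for surfaces},
arXiv:0802.2441, version of January 2009.

\bibitem[DL2]{DL2}
A.~Dubouloz and S.~Lamy, \emph{Automorphisms of open surfaces with irreducible
boundary}, Osaka J. Math. \textbf{52} (2015). Numbering as in arXiv:1404.4838.

\bibitem[KM]{KM}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties},
Cambridge Tracts in Mathematics, vol.~134, Cambridge University Press, 1998.

\bibitem[LU]{LU}
A.~Lonjou and C.~Urech, \emph{Actions of Cremona groups on CAT(0) cube
complexes}, Duke Math. J. \textbf{170} (2021). Numbering as in arXiv:2001.00783.

\bibitem[Miy]{Miy}
M.~Miyanishi, \emph{Open algebraic surfaces}, CRM Monograph Series, vol.~12,
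American Mathematical Society, 2001.

\bibitem[Pol]{Pol}
Yu.~M.~Polyakova, \emph{A family of categories of log terminal pairs and
automorphisms of surfaces}, Izv. Math. \textbf{74} (2010).

\bibitem[Pro]{Pro}
Yu.~G.~Prokhorov, \emph{Lectures on complements on log surfaces}, MSJ Memoirs,
vol.~10, Mathematical Society of Japan, 2001; arXiv:math/9912111.

\bibitem[Wh]{Wh}
J.~H.~C.~Whitehead, \emph{On equivalent sets of elements in a free group},
Ann. of Math. (2) \textbf{37} (1936), 782--800.

\end{thebibliography}

\end{document}
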